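\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=3cm,vmargin=2.8cm]{geometry}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\RR}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\bar c_A}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Localization without potentials]{Localization without potentials and the
electromagnetic Monge problem for arbitrary charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

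\begin{abstract}
We solve the Monge problem for the action of a charged particle on a globally
hyperbolic spacetime, for any potential, an absolutely continuous source and an
arbitrary causally related target. The monotone solution is unique, and it avoids
null geodesics exactly when some coupling is chronological off the diagonal. The
proof rests on a needle decomposition that uses no Kantorovich potential. For
general extended-real-valued Lagrangians, it gives a necessary and sufficient
condition for the existence of displacement interpolations.
\end{abstract}

\maketitle

\section{Introduction}

When the cost is the free-time action of a Lagrangian, optimal transport takes
place along disjoint minimizing trajectories. This fact underlies solutions of the
Monge problem \cite{BB,Fi} and the needle decomposition \cite{Kl,As}. Assouline and
Manini \cite{AM} extended it to Lagrangians that may take the value $+\infty$, with
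charged particles as the main example; applications to displacement convexity are
given in \cite{AM2}.

Their construction starts from a continuous Kantorovich pair. It requires two
compactly supported, absolutely continuous measures such that every point of the
first support is joined to every point of the second by a minimizer, with uniform
bounds. In the electromagnetic case the supports must be chronologically related
and no null geodesic between them may be minimizing. They secure the last condition
by taking the charge-to-mass ratio small.

Here we remove these restrictions. Throughout, $M$ is a manifold of dimension
$n\ge2$ and $\mm$ is a measure on $M$ with a smooth positive density.

\subsection{Displacement interpolations}

Let $L:TM\to\RR\cup\{+\infty\}$ satisfy the local assumptions (I)--(V) of
\cite{AM}, recalled in Section~\ref{sec:lag}. The cost $c(x,y)\in[-\infty,\infty]$
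is the infimum of the action over piecewise-$C^1$ curves from $x$ to $y$, of any
duration $\ell\ge0$, with velocity in the interior of $\dom L$. A curve attaining
it is a \emph{minimizing extremal}. Rescaled linearly to $[0,1]$, it is called an
\emph{arc}; duration zero gives constant arcs.

A pair $(\mu_0,\mu_1)$ of Borel probability measures is \emph{admissible} if
$\mu_0\ll\mm$ and the negative part $c^-$ is integrable for every coupling. A
coupling is \emph{optimal} if its cost is finite and minimal. A \emph{plan} is a
probability measure $\Pi$ on arcs under which the law of $(\gamma(0),\gamma(1))$ is
an optimal coupling. We write $\mu_\lambda$ for the law of $\gamma(\lambda)$.

A plan is a \emph{displacement interpolation} if $\gamma$ is almost surely a
function of $\gamma(0)$. In that case $\gamma(0)\mapsto\gamma(1)$ is an optimal
map. A plan is \emph{monotone} if it is concentrated on a set of arcs none of which
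is a subarc $\gamma|_{[s,s']}$, $0<s\le s'<1$, of a nonconstant member $\gamma$ of
the set. For $\mu_0\perp\mu_1$ these notions agree with those of \cite{AM}, up to
null sets.

A point is \emph{static} if it is interior to a nonconstant arc $\gamma$ with
$c(\gamma(0),\gamma(1))+c(\gamma(1),\gamma(0))=0$.

\begin{theorem}\label{thm:L}
Let $L$ satisfy \textup{(I)--(V)} and let $(\mu_0,\mu_1)$ be admissible.
\begin{enumerate}
\item A displacement interpolation exists if and only if some optimal coupling is
concentrated on pairs joined by an arc.
\item If this holds and $\mu_0$-almost no point is static, then there is exactly
one monotone plan. It is a displacement interpolation, and $\mu_\lambda\ll\mm$ for
all $\lambda<1$.
\end{enumerate}
\end{theorem}

The supports may be noncompact and may overlap, and $\mu_1$ may be singular. The
theorem contains \cite[Th.~1.1]{AM}, and the hypothesis in (ii) cannot be dropped;
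see Remark~\ref{rem:AM}.

\subsection{Application to the electromagnetic Lagrangian}

Let $(M,g)$ be a globally hyperbolic spacetime of signature $(+,-,\dots,-)$, and
let $A$ be a smooth one-form. Causal curves are always future-directed. Write
$\I=\{(x,y):x\ll y\}$ and let $\Delta$ be the diagonal. The Lagrangian $L_A$ of
\cite{AM} equals $-\frac1r|v|^r+\frac{1-r}r-A(v)$ on future timelike vectors, where
$r<1$, $r\neq0$. Its cost $c_A$ is the infimum of
\[
 \int\bigl(-|\dot\gamma|-A(\dot\gamma)\bigr)
\]
over timelike curves, and $c_A=0$ on $\Delta$. Let $\bc\le c_A$ be the infimum over
piecewise-$C^1$ causal curves, constant ones included. An \emph{arc} for $\bc$ is a
minimizer $\gamma:[0,1]\to M$ solving
\begin{equation}\label{eq:LF}
 \nabla_{\dot\gamma}\dot\gamma=|\dot\gamma|\,F^\sharp\dot\gamma,
 \qquad g(\cdot,F^\sharp\cdot)=\de A .
\end{equation}
It is constant, or a timelike Lorentz force trajectory, or a nonconstant null
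geodesic. In the last case we call it a \emph{null arc}.

\begin{theorem}\label{thm:em}
Let $(\mu_0,\mu_1)$ be admissible for $\bc$ and have an optimal coupling. This is
the case whenever the supports are compact, $\mu_0\ll\mm$, and a causal coupling
exists.
\begin{enumerate}
\item There is exactly one monotone plan. It is a displacement interpolation, and
$\mu_\lambda\ll\mm$ for all $\lambda<1$.
\item The following are equivalent: \textup{(a)} some coupling is concentrated on
$\I\cup\Delta$; \textup{(b)} no plan charges the null arcs; \textup{(c)} the
monotone plan does not charge them.
\item Under these conditions, the monotone plan is also the unique monotone
displacement interpolation for $L_A$.
\end{enumerate}
\end{theorem}

Condition (a) does not involve $A$, and it is plainly necessary for the existence
of a displacement interpolation for $L_A$. In particular, \cite[Th.~1.2]{AM} holds
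for every charge-to-mass ratio, in every globally hyperbolic spacetime.

The closest other results concern $A=0$. Following Suhr \cite{Su}, Kell and Suhr
\cite{KS} proved the existence of an optimal map in the generality of (i), also for
Lorentz--Finsler metrics. They excluded null transport when the supports are
disjoint, $\supp\mu_0$ is connected, and some coupling stays locally away from the
light cones. Metsch \cite{Me} treated powers of the time separation under similar
hypotheses, and Akdemir \cite{Ak} solved the Monge problem for timelike separated
measures in synthetic spacetimes. Monotone transport inside one null hypersurface
is studied in \cite{CMM}. To our knowledge, part (ii) and the uniqueness in (i) are
new even for $A=0$.

\subsection{Needle decomposition}

Both theorems follow from Theorem~\ref{thm:needle}, which disintegrates $\mm$ along
the rays of an arbitrary cyclically monotone family of arcs. Along extremals of $L$
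it gives the smooth densities and the Hamilton--Jacobi description of
\cite[Th.~4.1]{AM}. Along null rays it gives positive measurable densities; we do
not claim that these are smooth.

The construction of rays from cyclical monotonicity follows Bianchini and
Cavalletti \cite{BC}, and Lemma~\ref{lem:mather} is a form of Mather's crossing
lemma \cite{Ma}. For null arcs we combine approximation by cones, as in \cite{Ca},
with a density point argument in the spirit of \cite{CDJ}. The square-root gain of
Lemma~\ref{lem:gain} was used in \cite{KS} against a Kantorovich potential. We
insert it instead into a finite cycle, which is produced by Poincar\'e recurrence.

\subsection{Structure of the paper}
Section~\ref{sec:OT} constructs transport rays, and Section~\ref{sec:hol} studies
the holonomy along them. The needle decomposition is proved in
Section~\ref{sec:needle} and Theorem~\ref{thm:L} in Section~\ref{sec:di}. These
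arguments rest on three properties (P1)--(P3) of the arcs. In Section~\ref{sec:em}
we verify them for $\bc$ and prove Theorem~\ref{thm:em}.

\section{Optimal transport with Lagrangian cost}\label{sec:OT}

\subsection{Lagrangians and arcs}\label{sec:lag}

Let $D$ be the interior of $\dom L$. The assumptions are:
(I) $L$ is proper, convex and lower semicontinuous on each fiber;
(II) $L$ is smooth on $D$, with positive definite vertical Hessian;
(III) $L$ is essentially smooth on each fiber;
(IV) $D\cap T_xM$ is the interior of $\dom L\cap T_xM$;
(V) $L>0$ on the zero section.

Let $H$ be the Hamiltonian, let $\cL=(DL)^{-1}$ be the Legendre transform, and put
$SM=\{v\in D:H(DL|_v)=0\}$. We use the following facts from \cite[Sect.~2]{AM}. The
cost satisfies the triangle inequality, where a sum containing $+\infty$ equals
$+\infty$. It is upper semicontinuous off $\Delta$, and Borel. Minimizing extremals
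of positive duration are smooth solutions of the Euler--Lagrange equation with
velocity in $SM$. The set $SM$ misses the zero section, and it meets each half-line
at most once, because the energy increases radially.

Let $\sigma:[-\delta,\delta]\to M$ be a minimizing extremal in a chart, and put
$x=\sigma(0)$, $p=DL|_{\dot\sigma(0)}$. Comparison with
$\sigma(\tau)+(1-|\tau|/\delta)h$ and the first variation formula give, for small $h$,
\begin{equation}\label{eq:sc}
\begin{aligned}
 c(\sigma(-\delta),x+h)&\le c(\sigma(-\delta),x)+p\cdot h+C|h|^2,\\
 c(x+h,\sigma(\delta))&\le c(x,\sigma(\delta))-p\cdot h+C|h|^2 .
\end{aligned}
\end{equation}
The constants are uniform over compact families of extremals. By the triangle
inequality, $\sigma(\pm\delta)$ may be replaced by the endpoints of any arc
containing $\sigma$.

The arcs have the following properties, with $\cC=\RR_{>0}\cdot SM$.
\begin{enumerate}[label=(P\arabic*)]
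\item Nonconstant arcs are pieces of \emph{trajectories}. These are smooth curves
whose velocities are the orbits of a continuous local flow on a locally compact
cone field $\cC\subset TM\setminus0$, and an increasing affine reparametrization of
a trajectory is a trajectory. Identified with their initial velocities, the arcs
form a Borel subset of $TM$. Subarcs are arcs, and $c$ is finite and additive along
arcs.
\item If $\gamma,\eta$ are arcs with $\gamma(1)=\eta(0)$ and
$c(\gamma(0),\eta(1))=c(\gamma(0),\gamma(1))+c(\eta(0),\eta(1))$, then their
concatenation, suitably parametrized, is an arc.
\end{enumerate}
In the rest of this section, except for Lemma~\ref{lem:static} and
Remark~\ref{rem:AM}, $c$ may be any Borel cost with the triangle inequality whose
arcs satisfy (P1) and (P2).

\subsection{Cyclical monotonicity}

A family of arcs is \emph{cyclically monotone} if any $k$ of its members, with
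endpoints $(x_i,y_i)$, satisfy
\[
 \sum_i c(x_i,y_i)\le\sum_i c(x_{i+1},y_i),\qquad x_{k+1}=x_1 .
\]

\begin{lemma}\label{lem:cm}
Every plan between admissible measures is concentrated on a $\sigma$-compact
cyclically monotone family.
\end{lemma}

\begin{proof}
We argue as in \cite{BGMS}. Let $\pi$ be the optimal coupling and $B_k$ the set of
$k$-tuples of pairs of finite cost that violate the inequality. By Kellerer's
alternative \cite[Prop.~2.1]{BGMS}, either $B_k$ misses $Z^k$ for some $Z$ of full
$\pi$-measure, or $B_k$ is charged by a measure $\kappa$ whose $k$ marginals equal
$\pi$. In the second case, restrict $\kappa$ to a part of $B_k$ of positive measure
on which all $|c(x_i,y_i)|$ and $c^+(x_{i+1},y_i)$ are bounded. Then
$\pi+\frac1k\sum_i[(x_{i+1},y_i)_\sharp\kappa-(x_i,y_i)_\sharp\kappa]$ is a cheaper
coupling. So the first case holds for all $k$, and we conclude by inner regularity.
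\end{proof}

\begin{lemma}\label{lem:hat}
Let $G$ be cyclically monotone, and let $\hat G$ be obtained from $G$ by repeatedly
taking subarcs and concatenations. Then $\hat G$ consists of arcs and is cyclically
monotone.
\end{lemma}

\begin{proof}
Consider subarcs with endpoints $(x_i',y_i')$ of arcs with endpoints $(x_i,y_i)$. Sum
\[
 c(x_{i+1},y_i)\le c(x_{i+1},x_{i+1}')+c(x_{i+1}',y_i')+c(y_i',y_i)
\]
over $i$. Additivity along the arcs then gives the cyclic inequality for the subarcs.

Next let two members have endpoints $(x,z)$ and $(z,y)$. Since $c(z,z)=0$, the
cyclic inequality gives $c(x,z)+c(z,y)\le c(x,y)$. So equality holds and (P2)
applies. In any cycle, replacing $(x,y)$ by the two consecutive pairs $(x,z),(z,y)$
changes neither side of the inequality. The lemma follows by induction.
\end{proof}

\subsection{Transport rays}\label{sec:rays}

Fix a $\sigma$-compact cyclically monotone family $G$. Let $\cT$ be the union of the
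open arcs $\gamma((0,1))$, where $\gamma\in G$ is nonconstant. By
Lemma~\ref{lem:hat}, all nonconstant arcs of $\hat G$ that contain a given point of
$\cT$, even as an endpoint, follow the same trajectory there.

A \emph{ray} is a maximal piece $\rho:I_\rho\to M$ of a trajectory, with $I_\rho$
open, such that $I_\rho$ is covered by the interiors of intervals on which $\rho$ is
an arc of $G$. The rays partition $\cT$, and their compact pieces belong to $\hat G$.
An arc of $G$ that starts at $\rho(s)$ has the form $\rho|_{[s,s']}$ with
$s\le s'\le\sup I_\rho$. If $s'=\sup I_\rho$, we extend $\rho$ continuously to $s'$.
In that case $\rho(s')\notin\cT$, by maximality.

Fix an auxiliary Riemannian metric and a countable atlas. Let $(\Sigma_j)$ list the
compact sets of unit vectors of $\cC$ obtained by intersecting a closed ball from a
countable base with the fibers over a rational coordinate hyperplane. Call a ray
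\emph{wandering} if, for some $j$, its unit tangent lies in $\Sigma_j$ for exactly
one parameter value. A wandering ray is injective, since a ray that returns to a
point is periodic.

Let $\Gamma$ be the set of wandering rays and $\cT_0$ their union. We parametrize
$\rho\in\Gamma$ so that $s=0$ at the crossing with the first such $\Sigma_j$, and we
identify $\rho$ with $\rho(0)$. We normalize $\dot\rho\in SM$ if $\rho$ is an
extremal of a Lagrangian, and take $\dot\rho(0)$ of unit length otherwise.

The set of triples $(x,x',d)$ such that $x'$ lies on the ray through $x$ at signed
length $d$ is $\sigma$-compact, being generated by finite chains of arcs of $G$.
Hence $\Gamma$, $\cT_0$ and the map $\rho(s)\mapsto(\rho,s)$ are Borel.

\begin{lemma}\label{lem:static}
For the cost of $L$, every point of $\cT\setminus\cT_0$ is static.
\end{lemma}

\begin{proof}
Let $x=\rho(0)$ lie on a ray that is not wandering, with $\dot\rho\in SM$. Some
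coordinate is strictly monotone along $\rho$ near $0$. So there are $s_k\in I_\rho$,
bounded away from $0$, with $\dot\rho(s_k)\to\dot\rho(0)$; otherwise a small
$\Sigma_j$ would be met exactly once. By time reversal we may assume $s_k\ge4\eps$,
where $\eps>0$ is small.

Write $S(s,s')=c(\rho(s),\rho(s'))$. We have $y_k:=\rho(s_k-2\eps)\to\rho(-2\eps)$,
so \eqref{eq:sc} gives
\[
 S(-3\eps,s_k-2\eps)\le S(-3\eps,-2\eps)+o(1),\qquad
 c(y_k,\rho(-\eps))\le S(-2\eps,-\eps)+o(1).
\]
The first inequality says that $S(\eps,s_k-2\eps)\le-S(-2\eps,\eps)+o(1)$. Adding the
second, we get $c(\rho(\eps),\rho(-\eps))\le-S(-\eps,\eps)$. The reverse inequality
is the triangle inequality.
\end{proof}

\begin{remark}\label{rem:AM}
Under the hypotheses of \cite[Th.~1.1]{AM}, every pair in the compact set
$\supp\mu_0\times\supp\mu_1$ is joined by an arc, and $c$ is continuous there
\cite[Lem.~2.2]{AM}. So the pair of measures is admissible and has an optimal
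coupling. Suppose that $x\in\supp\mu_0$ is static, with an arc from $a$ to $b$ as
witness. Then $c(x,a)\le c(x,b)+c(b,a)=-c(a,x)$. Hence $c(a,y)=c(a,x)+c(x,y)$ for
every $y\in\supp\mu_1$. By (P2), $\supp\mu_1$ lies on one trajectory, which
contradicts $\mu_1\ll\mm$. Thus Theorem~\ref{thm:L}(ii) applies.

On the other hand, take $L(v)=\frac12|v-e_1|^2$ on $\RR^n/\mathbb Z^n$, and let
$\mu_0=\mu_1$ be Lebesgue measure. Every point is static, and each translation by
$\ell e_1$, $\ell>0$, gives a monotone displacement interpolation.
\end{remark}

\section{Holonomy}\label{sec:hol}

Fix a countable atlas of charts $(t,z)\in\RR\times\RR^{n-1}$ such that each vector
of $\cC$ has $\de t>0$ in some chart. A \emph{box} is a compact cyclically monotone
family $K$ of arcs that run in one chart, with $\de t>0$, from a level $\{t=a\}$ to a
level $\{t=b\}$. Its \emph{tube} is the union of its open arcs. Distinct arcs of $K$
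are disjoint in the tube, by Section~\ref{sec:rays}. Let $K_r\subset\RR^{n-1}$ be the
set of points at which the arcs meet $\{t=r\}$, and let $|K_r|$ be its Lebesgue
measure. The last property we need is:
\begin{enumerate}[label=(P\arabic*),start=3]
\item If $K$ is a box, $a<r<b$ and $|K_r|=0$, then $|K_a|=|K_b|=0$.
\end{enumerate}

\begin{lemma}\label{lem:mather}
Let $K$ be a box for the cost of $L$. For $x$ in its tube, let $v(x)\in SM$ be the
direction of the arc through $x$, and put $p(x)=DL|_{v(x)}$. Then $p$ and $v$ are
locally Lipschitz. Locally in the tube, every closed chain of points satisfies
\begin{equation}\label{eq:cyc}
 \sum_i p(x_i)\cdot(x_{i+1}-x_i)\le C\sum_i|x_{i+1}-x_i|^2 .
\end{equation}
Moreover, \textup{(P3)} holds.
\end{lemma}

\begin{proof}
For \eqref{eq:cyc}, apply cyclical monotonicity to the subarcs from $x_i$ to
$\{t=b\}$ and use the second inequality in \eqref{eq:sc}.

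Let $x,x'$ be nearby points on arcs $\gamma,\eta\in K$, and let $w$ be close to
both. Cyclical monotonicity and the triangle inequality give
\[
 c(\gamma(0),\gamma(1))+c(\eta(0),\eta(1))
 \le c(\gamma(0),w)+c(w,\eta(1))+c(\eta(0),x)+c(x,\gamma(1)).
\]
By \eqref{eq:sc} it follows that
\[
 0\le(p(x)-p(x'))\cdot(w-x)+C\bigl(|w-x|^2+|w-x'|^2+|x-x'|^2\bigr).
\]
Choose $w-x$ of length $|x-x'|$, pointing opposite to $p(x)-p(x')$. This gives
$|p(x)-p(x')|\le6C|x-x'|$.

By transversality, the endpoints of an arc are locally smooth functions of its
position and velocity at level $r$. So $K_a$ and $K_b$ are locally Lipschitz images
of $K_r$, which proves (P3).
\end{proof}

\section{Needle decomposition}\label{sec:needle}

\begin{theorem}\label{thm:needle}
Assume \textup{(P1)--(P3)}, and let $G$ be a $\sigma$-compact cyclically monotone
family of arcs.
\begin{enumerate}
\item The endpoints of nonconstant arcs of $G$ that lie outside $\cT$ form an
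$\mm$-null set.
\item There are a finite measure $\nu$ on $\Gamma$ and a real-valued Borel function
$(\rho,s)\mapsto\psi_\rho(s)$ such that
\[
 \mm|_{\cT_0}=\int_\Gamma\rho_\sharp\bigl(e^{-\psi_\rho(s)}\,\de s\bigr)\,\nu(\de\rho).
\]
\item For the cost of $L$ and $\nu$-a.e.\ $\rho$, the function $\psi_\rho$ can be
taken smooth. For each $s\in I_\rho$ there is a smooth solution of $H(\de u)=0$ near
$\rho(s)$ such that, near $s$,
\[
 \dot\rho=(\cL\,\de u)\circ\rho,\qquad
 -\dot\psi_\rho=\operatorname{div}_\mm(\cL\,\de u)\circ\rho .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that the set $E$ of initial points outside $\cT$ has positive measure.
By $\sigma$-compactness we can find a chart, rationals $r<b$, and a compact family
of initial pieces of arcs of $G$ with the following properties. They run in the
chart with $\de t>0$ from $E\cap\{t<r\}$ to $\{t=b\}$, and their initial points form
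a set of positive measure.

Those starting on $\{t=a\}$ form a box $K^a$. By Fubini's theorem, $|K^a_a|>0$ for
uncountably many $a$, and then $|K^a_r|>0$ by (P3). But the sets $K^a_r$ are
disjoint. Indeed, two arcs that meet at level $r$ follow the same trajectory, so the
later initial point would belong to $\cT$. This is a contradiction. Terminal points
are treated in the same way.

(ii) The subarcs of arcs of $G$ that run between rational levels of a chart, with
$\de t>0$, form countably many boxes. Their tubes cover $\cT$. In each box, label
the arcs by the set $X=K_{(a+b)/2}$, equipped with Lebesgue measure.

Apply (P3) to compact families of subarcs. It shows that the homeomorphism
$K_r\to K_{r'}$ along the arcs preserves null sets in both directions, for all
$r,r'\in(a,b)$. By Fubini's theorem,
\begin{equation}\label{eq:star}
\begin{gathered}
 \text{a measurable subset of the tube is $\mm$-null if and only if}\\
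 \text{it meets almost every arc in a set of length zero.}
\end{gathered}
\end{equation}
In particular, a family of arcs of a box is null exactly when it sweeps out an
$\mm$-null set. Given such a family, the arcs of any other box that overlap its
members are again a null family, by \eqref{eq:star}. Any two points of a ray are
linked by a finite chain of overlapping arcs from our boxes. Therefore
\begin{equation}\label{eq:sat}
 \text{the rays through a null family of arcs of a box fill an $\mm$-null set.}
\end{equation}
All sets used here are analytic when the initial ones are Borel, and so are
measurable.

Let $\nu$ be a finite measure equivalent to the image of $\mm|_{\cT_0}$ in $\Gamma$.
If $S\subset\cT_0$ is $\mm$-null, then it meets $\nu$-a.e.\ ray in length zero, by
\eqref{eq:star} and \eqref{eq:sat}. Conversely, suppose that $S$ meets $\nu$-a.e.\
ray in length zero. The exceptional rays fill an $\mm$-null set, and the rest of $S$
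is null by \eqref{eq:star}. So $\mm|_{\cT_0}$ is equivalent to $\nu\otimes\de s$, and
(ii) follows from the Radon--Nikodym theorem.

(iii) Fix a box. Let $\Psi(z,\tau)$ be the extremal that leaves the point $z\in X$ of
the middle level with velocity $v(z)$, for as long as it follows its open arc. By
Lemma~\ref{lem:mather} and transversality, $\Psi$ is a locally bi-Lipschitz map onto
the tube.

Almost every $z_0\in X$ is a density point at which $v|_X$ is differentiable. For
such $z_0$, the map $\Psi$ is differentiable at every $(z_0,\tau)$. Its Jacobian
$J(z_0,\tau)$ with respect to $\mm$ is smooth in $\tau$ and nowhere zero. By the area
formula, $\mm=\Psi_\sharp(|J|\,\de z\,\de\tau)$ on the tube.

Distinct arcs of the box on one wandering ray occupy disjoint intervals. So the part
of $X$ in $\cT_0$ splits into countably many Borel sets, each meeting every ray at
most once. By uniqueness of disintegrations on these pieces, $e^{-\psi_\rho}$ is
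a.e.\ a positive constant multiple of $|J(z_0,\cdot)|$ on the arc of $z_0$, for
almost every such $z_0$. By \eqref{eq:sat}, for $\nu$-a.e.\ $\rho$ all of this holds
on every arc of every box that lies on $\rho$. These arcs cover $\rho$, so
$\psi_\rho$ has a smooth version.

Let $\bar p(z)$ be the restriction of $p(z)$ to the tangent space of the middle
level, and let $B$ be its derivative at $z_0$. Given a closed polygon $(\xi_i)$ in
$\RR^{n-1}$, choose points $z_i=z_0+\eps\xi_i+o(\eps)$ of $X$. Dividing
\eqref{eq:cyc} by $\eps^2$ and letting $\eps\to0$, we obtain
\[
 \sum_iB\xi_i\cdot(\xi_{i+1}-\xi_i)\le C\sum_i|\xi_{i+1}-\xi_i|^2 .
\]
Take finer and finer polygons inscribed in a circle, with either orientation. We
find that $\oint B\xi\cdot\de\xi=0$ on every circle, so $B$ is symmetric.

Hence there is a quadratic polynomial $q$ such that $\de q$ agrees with $\bar p$ to
first order at $z_0$. Since $\partial H/\partial p_t=\de t(v)>0$, the equation $H=0$
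extends $\de q$ near $z_0$ to a smooth covector field along the middle level, equal
to $p$ at $z_0$. It agrees with $p|_X$ to first order there. Its image under the
Hamiltonian flow is an immersed Lagrangian submanifold of $\{H=0\}$. At each
$(z_0,\tau)$, the projection of this submanifold to $M$ has the same differential as
$\Psi$, which is invertible. So it is locally the graph of $\de u$ with
$H(\de u)=0$. Liouville's formula gives
$\partial_\tau\log|J|=\operatorname{div}_\mm(\cL\,\de u)$, as required.
\end{proof}

\section{Displacement interpolations}\label{sec:di}

\begin{theorem}\label{thm:di}
Assume \textup{(P1)--(P3)}. Let $(\mu_0,\mu_1)$ be admissible and suppose that a plan
exists. Then a displacement interpolation exists.

Suppose also that $\mu_0(\cT\setminus\cT_0)=0$ for every $\sigma$-compact cyclically
monotone family. Then there is exactly one monotone plan, it is a displacement
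interpolation, and $\mu_\lambda\ll\mm$ for $\lambda<1$.
\end{theorem}

\begin{proof}
Let $\Pi$ be a plan, concentrated on $G$ as in Lemma~\ref{lem:cm}, and write
$\mu_0=f_0\mm$. By Theorem~\ref{thm:needle}(i), almost every arc starting outside
$\cT$ is constant. We prove the second assertion first.

\smallskip\emph{Mass balance.}
Almost every arc starting in $\cT$ is $\rho|_{[s,s']}$ for a unique $\rho\in\Gamma$.
Disintegrate this part of $\Pi$ over $\nu$. We obtain finite measures $\Pi_\rho$ on
$\{s\le s'\}$, with marginals $\alpha_\rho$ and $\beta_\rho$. Since
$\rho(\sup I_\rho)\notin\cT$ whenever an arc of $G$ on $\rho$ ends there,
\begin{equation}\label{eq:marg}
 \alpha_\rho=(f_0\circ\rho)e^{-\psi_\rho}\de s,\qquad
 \mu_1|_{\cT_0}=\int_\Gamma\rho_\sharp(\beta_\rho|_{I_\rho})\,\nu(\de\rho).
\end{equation}
The measures $\alpha_\rho,\beta_\rho$ have the same mass, and
$\alpha_\rho((s,\infty))\le\beta_\rho((s,\infty))$ for all $s$. If $\mu_1=f_1\mm$,
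then Theorem~\ref{thm:needle}(i) gives
$\beta_\rho=(f_1\circ\rho)e^{-\psi_\rho}\de s$. In that case these are the balance
conditions of \cite[Th.~4.1]{AM}.

\smallskip\emph{Rearrangement.}
As $\alpha_\rho$ has no atoms, the Borel function
\[
 T_\rho(s)=\inf\{s':\beta_\rho((-\infty,s'])\ge\alpha_\rho((-\infty,s])\}
\]
is nondecreasing in $s$ and pushes $\alpha_\rho$ to $\beta_\rho$. It satisfies
$T_\rho(s)\ge s$ for $\alpha_\rho$-a.e.\ $s$. The piece $\rho|_{[s,T_\rho(s)]}$ is
almost surely an arc of $\hat G$. This includes the case $T_\rho(s)=\sup I_\rho$: if
it has positive measure, then some arc of $G$ on $\rho$ ends there. Replace each
$\Pi_\rho$ by $(\mathrm{id},T_\rho)_\sharp\alpha_\rho$, and keep the constant arcs
outside $\cT$. The resulting measure $\Pi^*$ couples $\mu_0$ with $\mu_1$. Its arcs
are determined by their initial points, and they satisfy the monotonicity condition.

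By additivity, $c(\rho(s),\rho(s'))=U(\rho,s')-U(\rho,s)$ for a Borel function $U$.
Let $U_k$ be the truncation of $U$ at $\pm k$. The integral of
$U_k(\rho,s')-U_k(\rho,s)$ is the same for $\Pi$ and $\Pi^*$, since it depends only
on the marginals. The positive and negative parts of this integrand increase to
$c^+$ and $c^-$. By admissibility and monotone convergence, $\Pi$ and $\Pi^*$ have
the same cost. So $\Pi^*$ is a monotone displacement interpolation.

For $\lambda<1$, the map $(1-\lambda)s+\lambda T_\rho(s)$ takes values in $I_\rho$,
and its difference quotients are at least $1-\lambda$. It therefore pushes
$\alpha_\rho$ to an absolutely continuous measure. Theorem~\ref{thm:needle}(ii) gives
$\mu_\lambda\ll\mm$.

\smallskip\emph{Uniqueness.}
Let $\Pi^1,\Pi^2$ be monotone plans, and choose $G$ for the plan
$\frac12(\Pi^1+\Pi^2)$. Both leave $\mu_0|_{M\setminus\cT}$ at rest. By
\eqref{eq:marg} they have the same $\alpha_\rho$ and the same
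$\beta_\rho|_{I_\rho}$. The remaining mass of $\beta_\rho$ sits at $\sup I_\rho$, so
they have the same $\beta_\rho$. By monotonicity, $\Pi^i_\rho$ is concentrated on a
set containing no two points $(s,s')$, $(\tilde s,\tilde s')$ with $s<\tilde s$ and
$\tilde s'<s'$. Only one coupling of $\alpha_\rho$ and $\beta_\rho$ has this property
\cite[Lem.~2.8]{Sa}. Hence $\Pi^1=\Pi^2$.

\smallskip\emph{The general case.}
Partition $\cT$ into Borel subsets of the tubes used in Section~\ref{sec:needle}.
Label an arc starting in the $j$th subset by $(j,z)$, where $z$ labels the arc of
the $j$th box through its initial point. Let $\rho_{j,z}$ be the corresponding ray,
parametrized from the middle level. Our arc is then $\rho_{j,z}|_{[s,s']}$, and its
initial point determines $(j,z,s)$. By \eqref{eq:star}, the conditional law of $s$
given $(j,z)$ is absolutely continuous. The rearrangement and the cost comparison
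above now apply with these labels in place of $\Gamma$. They yield a displacement
interpolation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
The condition in (i) is clearly necessary. If it holds, a measurable selection of
arcs lifts the optimal coupling to a plan. Now apply Theorem~\ref{thm:di}, together
with Lemmas~\ref{lem:mather} and~\ref{lem:static}.
\end{proof}

\section{Application: electromagnetic optimal transport}\label{sec:em}

\subsection{Minimizers}

We use the Kaluza--Klein description of the action, as in \cite{CM}.

\begin{lemma}\label{lem:KK}
The cost $\bc$ is lower semicontinuous, and locally bounded on the causal relation.
Every causally related pair is joined by an arc. Properties \textup{(P1)} and
\textup{(P2)} hold, with $\cC$ the cone of nonzero future causal vectors, and every
ray is wandering.
\end{lemma}

\begin{proof}
Causal curves with endpoints in a compact set stay in a compact set and have bounded
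Riemannian length. This gives local boundedness.

Equip $M\times\RR$ with the metric $g-(\de\theta+A)^2$. A curve $(\gamma,\theta)$ is
causal exactly when $\gamma$ is causal and $|\dot\theta+A(\dot\gamma)|\le|\dot\gamma|$.
Inextendible timelike curves therefore project to inextendible timelike curves. So
the preimage of a Cauchy hypersurface is a Cauchy hypersurface, and the causal
relation of $M\times\RR$ is closed. Hence, for $x\le y$,
\[
 \bc(x,y)=\min\{\theta:(x,0)\le(y,\theta)\},
\]
and $\bc$ is lower semicontinuous.

The points $(x,0)$ and $(y,\bc(x,y))$ are not chronologically related, since that
relation is open. For $x\ne y$, every piecewise smooth causal curve between them is
thus a null pregeodesic \cite[Prop.~10.46]{ON}. Along a null geodesic,
$q=\dot\theta+A(\dot\gamma)$ is constant, $|q|=|\dot\gamma|$, and
$\nabla_{\dot\gamma}\dot\gamma=-qF^\sharp\dot\gamma$. Minimality of the final value
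of $\theta$ forces $q=-|\dot\gamma|$, so the projection is an arc.

Conversely, solutions of \eqref{eq:LF} lift to null geodesics with
$q=-|\dot\gamma|$. This provides the flow in (P1). Lifting a minimizing
concatenation gives (P2). Finally, a time function increases strictly along each
ray, so all rays are wandering.
\end{proof}

Parametrized by proper time, a timelike arc is a minimizing extremal of $L_A$. Along
it $\bc=c_A$, while $\bc\le c_A$ everywhere. So \eqref{eq:sc} holds for $\bc$, and
Lemma~\ref{lem:mather} applies to boxes of timelike arcs.

\subsection{Null arcs}

Choose the charts of Section~\ref{sec:hol} on convex normal neighborhoods $U$, with
$\partial_t$ future timelike and with spacelike levels of $t$. For $x,y\in U$ put
$w=\exp_x^{-1}y$ and $\Theta(x,y)=g(w,w)$. The function $\Theta$ is smooth, and
$\de_x\Theta=-2g(w,\cdot)$. If $x$ is joined to $y$ by a causal curve in $U$ that has
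a timelike piece, then $\Theta(x,y)>0$.

\begin{lemma}\label{lem:gain}
Let $K$ be a compact family of null arcs in a chart, and let $e$ be a constant vector
with $g(\dot\gamma(0),e)<0$ for all $\gamma\in K$. Suppose that some line parallel to
$e$ meets the set of initial points in positive length. Then for every $R$ there are
arcs of $K$, with endpoints $(x_j,y_j)$, $0\le j\le J$, such that
\[
 \sum_{j<J}\bigl[\bc(x_{j+1},y_j)-\bc(x_j,y_j)\bigr]\le-R .
\]
\end{lemma}

\begin{proof}
By compactness there are $\kappa,h_0>0$ with the following property. If $(x,y)$ are
the endpoints of an arc of $K$ and $0<h\le h_0$, then $\Theta(x+he,y)\ge\kappa h$,
and the geodesic from $x+he$ to $y$ is future timelike. The integral of $A$ along a
geodesic of $U$ depends smoothly on its endpoints. Hence
\[
 \bc(x+he,y)\le\bc(x,y)-\sqrt{\kappa h}+Ch .
\]
Some segment $\{x+he:0\le h\le h_0\}$ meets the initial points in a compact set whose
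measure, in the parameter $h$, is $l>0$. In this set choose quantiles
$x_0,\dots,x_J$, so that $x_{j+1}-x_j=h_je$ with $h_j\ge l/J$. The sum is then at
most $-\sqrt{\kappa lJ}+Ch_0$.
\end{proof}

\begin{proposition}\label{prop:null}
Property \textup{(P3)} holds for $\bc$.
\end{proposition}

\begin{proof}
The timelike arcs of a box form countably many compact families, which are covered
by Lemma~\ref{lem:mather}. By time reversal, it remains to show that $|K_a|>0$
implies $|K_r|>0$ for a box $K$ of null arcs. We may replace $K$ by an arbitrarily
small neighborhood in $K$ of a suitable arc, keeping $|K_a|>0$.

Let $\xi$ and $\zeta$ range over small closed balls around the $z$-coordinates of
the initial and terminal points of that arc. Let $f(\xi,\zeta)$ be the time, close
to $b$, at which the future light cone of $(a,\xi)$ in $U$ meets the line
$\{z=\zeta\}$. Let $(r,Z(\xi,\zeta))$ be the point at which the corresponding null
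geodesic crosses level $r$. By the implicit function theorem, $f$ and $Z$ are
smooth. The arcs of $K$ satisfy $f=b$, and $f(\xi,\zeta)<b$ implies
$(a,\xi)\ll(b,\zeta)$. We record three facts.
\begin{enumerate}[label=(\alph*)]
\item The covector $\de_\xi f$ is a positive multiple of the restriction of
$g(w,\cdot)$ to the level $\{t=a\}$, where $w$ is the initial null velocity. The
level is spacelike, so this covector is nonzero and its direction determines that of
$w$. Thus, if $f(\xi,\zeta)=f(\xi,\zeta')=b$ and $\zeta\neq\zeta'$, the two covectors
are not positively proportional.
\item The maps $Z(\cdot,\zeta)$ are injective, with Jacobian at least some
$\kappa>0$. Indeed, near the part $t\le r$ of our arc, the null geodesics aimed at
$\{z=\zeta\}$ are the integral curves of a smooth vector field transverse to the
levels. It depends smoothly on $\zeta$, and $Z(\cdot,\zeta)$ is its holonomy.
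\item If $Z(\xi,\zeta)=Z(\xi',\zeta')$, then $f(\xi',\zeta)\le f(\xi,\zeta)$. Indeed,
a broken null geodesic in $U$ joins $(a,\xi')$ to $(f(\xi,\zeta),\zeta)$. If the
inequality failed, we could prolong it along $\partial_t$ to $(f(\xi',\zeta),\zeta)$,
where $\Theta((a,\xi'),\cdot)$ vanishes.
\end{enumerate}

By measurable selection and Lusin's theorem, there are a compact set $X\subset K_a$
with $|X|>0$ and a continuous map $\xi\mapsto\zeta(\xi)$ on $X$, such that an arc of
$K$ joins $(a,\xi)$ to $(b,\zeta(\xi))$. We may assume that every nonempty relatively
open subset of $X$ has positive measure. For $\xi,\xi'\in X$, write $\xi'\prec\xi$ if
$f(\xi',\zeta(\xi))<b$. This relation is open. Let $\prec^*$ be its transitive
closure.

\smallskip\emph{Step 1: $\prec^*$ is a strict partial order.}
Suppose that $\xi_1\succ\xi_2\succ\dots\succ\xi_k\succ\xi_1$; necessarily $k\ge2$.
Choose $e$ tangent to the level with $\de_\xi f(\xi_1,\zeta(\xi_1))\cdot e<0$. On a
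small compact neighborhood $O$ of $\xi_1$ in $X$ this inequality persists, and
$\xi_k\succ\eta\succ\xi_2$ for all $\eta\in O$. By (a) and Fubini's theorem,
Lemma~\ref{lem:gain} applies to the arcs starting in $O$. In the cycle, replace the
arc of $\xi_1$ by the chain that the lemma provides. All links outside this chain
join causally related points of a fixed compact set, so their costs are bounded
independently of $R$. For large $R$ this contradicts cyclical monotonicity.

\smallskip\emph{Step 2: approximation by cones.}
Take a finite $\eps$-net $\xi_1,\dots,\xi_N$ of $X$, numbered so that
$\xi_i\prec^*\xi_k$ implies $i<k$. Put $\zeta_k=\zeta(\xi_k)$, and let $\Lambda$ be a
Lipschitz constant of $f$. For $\xi\in X$, let $k(\xi)$ be the least $k$ with
$f(\xi,\zeta_k)\le b+\Lambda\eps$. If $|\xi-\xi_i|\le\eps$, then $i$ satisfies this
inequality, so $k(\xi)\le i$. Therefore
\begin{equation}\label{eq:order}
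 |\xi-\xi_i|\le\eps\quad\Longrightarrow\quad\xi_i\not\prec^*\xi_{k(\xi)} .
\end{equation}
Set $Z_\eps(\xi)=Z(\xi,\zeta_{k(\xi)})$. If $Z_\eps(\xi)=Z_\eps(\xi')$, then (c) gives
$f(\xi',\zeta_{k(\xi)})\le b+\Lambda\eps$, so $k(\xi')\le k(\xi)$. By symmetry the two
indices agree, and $\xi=\xi'$ by (b). Thus $Z_\eps$ is injective, and (b) yields
\begin{equation}\label{eq:area}
 |Z_\eps(X')|\ge\kappa|X'|\qquad\text{for every Borel set }X'\subset X .
\end{equation}

\smallskip\emph{Step 3: convergence.}
Let $\eps\to0$ along a sequence, and let $\xi$ be a density point of $X$. We claim
that $\zeta_{k(\xi)}\to\zeta(\xi)$. Otherwise, along a subsequence,
$\xi_{k(\xi)}\to\xi'$ with $\zeta':=\zeta(\xi')\ne\zeta(\xi)$ and $f(\xi,\zeta')\le b$.

If $f(\xi,\zeta')<b$, then $\xi\prec\xi'$. If $f(\xi,\zeta')=b$, put
$P=\de_\xi f(\xi,\zeta(\xi))$ and $P'=\de_\xi f(\xi,\zeta')$. By (a), there is a vector
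$h$ with $P'h<0<Ph$. By density, there are points $\eta=\xi+\delta h+o(\delta)$ of $X$
as $\delta\downarrow0$. For these, by continuity of $\zeta(\cdot)$,
\[
 f(\eta,\zeta')=b+\delta P'h+o(\delta),\qquad
 f(\xi,\zeta(\eta))=b-\delta Ph+o(\delta).
\]
Hence $\xi\prec\eta\prec\xi'$ for small $\delta$. In both cases, openness of $\prec$
contradicts \eqref{eq:order} for small $\eps$. This proves the claim.

Thus $Z_\eps(\xi)\to Z(\xi,\zeta(\xi))\in K_r$ almost everywhere on $X$. By Egorov's
theorem the convergence is uniform on some $X'$ with $|X'|>0$. By \eqref{eq:area},
every neighborhood of the compact set $K_r$ has measure at least $\kappa|X'|$. Hence
$|K_r|>0$.
\end{proof}

Theorem~\ref{thm:needle}(i),(ii) therefore applies to $\bc$, with $\cT_0=\cT$. The
proof of part (iii) applies without change to the timelike rays.

\subsection{Proof of Theorem~\ref{thm:em}}

Suppose that the supports are compact and that a causal coupling exists. Then $\bc$
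is lower semicontinuous and bounded below on the product of the supports, and the
causal coupling has finite cost. So $\bc^-$ is bounded there and an optimal coupling
exists. In general, Lemma~\ref{lem:KK} and measurable selection lift an optimal
coupling to a plan. Part (i) now follows from Theorem~\ref{thm:di} and
Proposition~\ref{prop:null}.

For (ii), only the implication (a)$\Rightarrow$(b) needs proof. Let $\Pi$ be a plan
concentrated on $G$ as in Lemma~\ref{lem:cm}. Let $N$ be the union of the sets
$\gamma([0,1))$ over all null arcs $\gamma\in G$, and let $\pi'$ be any causal
coupling. Glue copies of $\Pi$ and $\pi'$ alternately along their common marginals.
This gives a stationary Markov chain $(\gamma_i)_{i\in\mathbb Z}$ of arcs of $G$, with
endpoints $(x_i,y_i)$, such that $\gamma_i$ has law $\Pi$ and $(x_{i+1},y_i)$ has law
$\pi'$. By Poincar\'e recurrence, almost surely each $y_i$ is a cluster point of
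$(y_k)$, both as $k\to+\infty$ and as $k\to-\infty$. We first show that
\begin{equation}\label{eq:forced}
 \pi'\bigl(\{(x,y):x\in N,\ x\ll y\}\bigr)=0 .
\end{equation}

Suppose not. Since $\mu_0\ll\mm$, there is then a realization in which $x_0$ is a
density point of $N$ and $x_0\ll y_{-1}$. By recurrence we may also assume that
$x_0\ll y_k$ for some $k\ge0$, and that $x_{i+1}\le y_i$ for all $i$. The open set
$W=I^+(x_0)\cap I^-(y_k)$ contains a truncated cone with vertex $x_0$, so
$\mm(N\cap W)>0$. Hence there is a compact family of null subarcs of $G$, in one
chart, whose initial points form a subset of $W$ of positive measure.

By Fubini's theorem, Lemma~\ref{lem:gain} applies to this family with
$e=-\partial_t$. Let $\eta_0,\dots,\eta_J$ be the resulting chain, and consider the
cycle $\gamma_0,\dots,\gamma_k,\eta_0,\dots,\eta_J$. The links $\bc(x_{i+1},y_i)$,
$0\le i<k$, are finite and fixed. The links $\bc(\eta_0(0),y_k)$ and
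$\bc(x_0,\eta_J(1))$ are bounded independently of $R$, because $\eta_0(0)\ll y_k$ and
$x_0\ll\eta_J(0)\le\eta_J(1)$. For large $R$ this contradicts the cyclical
monotonicity of $\hat G$. This proves \eqref{eq:forced}.

Now let $\pi'$ be concentrated on $\I\cup\Delta$, and suppose that $\gamma_0$ is a
null arc with positive probability. We work on this event. If $x_{-j}=y_{-j-1}$ for
all $j\ge0$, then $y_{-j}\le x_0$ for all $j\ge1$. By recurrence and closedness of the
causal relation, this gives $y_0\le x_0$, which contradicts causality. So almost
surely there is a least $j\ge0$ with $x_{-j}\ll y_{-j-1}$. By Lemma~\ref{lem:hat},
the arcs $\gamma_{-j},\dots,\gamma_0$ concatenate to one arc. It is null because
$\gamma_0$ is, so $x_{-j}\in N$. By \eqref{eq:forced} and stationarity, this has
probability zero for each $j$. Thus (b) holds.

For (iii), recall that $\bc\le c_A$, with equality at the endpoints of timelike and
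constant arcs. Under (c), the monotone plan is therefore a displacement
interpolation for $L_A$, and the two optimal costs coincide. Any plan for $L_A$ is
then optimal for $\bc$, and $\bc=c_A$ at the endpoints of almost all of its arcs. So
it is a plan for $\bc$, and uniqueness follows from (i). \qed

\begin{remark}
Part (ii) fails without absolute continuity. On $\RR\times(\RR/\mathbb Z)$ take
$g=\de t^2-\de z^2$ and $A=2\,\de z$. The points $x=(0,0)$ and $y=(1,0)$ satisfy
$x\ll y$ and $c_A(x,y)=-1$. But $\bc(x,y)=-2$, and this value is attained only by a
null geodesic. So the plan from $\delta_x$ to $\delta_y$ is null.
\end{remark}

\end{document}
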